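# Additive Finite Size Scaling and Parity Dependent Roughness in Dimer Deposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandal and Jana postulated from simulations that the width of a surface grown from dimers passes through three regimes and is a sum of two scaling functions. We prove a law of this kind, with explicit scaling functions, for a homogeneous local dimer model with closed voids. On an odd ring with a close-packed first layer, the growth exponents are $1/3$ and $3/2$, the crossover times scale as $L^{3/7}$ and $L$, and the roughness exponent is $1$. The two terms need different prefactors. The postulated common prefactor, with a growth exponent above $1$, is impossible for any rule in which bounded particles do not climb, including the simulated one. From a flat substrate, we prove that the growth exponent of our model is $1/2$. Its roughness exponent is $1$ on odd rings and $1/2$ on even rings, where the width overshoots its saturated value by a power of $L$.

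## I. Introduction

The morphology of a growing surface is usually summarized by its width. For a profile $h$ with mean $\bar h$ on a ring of $L$ sites, put

$$
w(h)^2=\frac1L\sum_x(h_x-\bar h)^2,\qquad W(L,t)^2=\mathbb E\,w(h(t))^2 .\tag{1}
$$

The Family–Vicsek ansatz [1] is $W\simeq L^\alpha f(t/L^z)$, where $f(u)\sim u^\beta$ for small $u$, $f$ tends to a constant for large $u$, and $z=\alpha/\beta$. The Kardar–Parisi–Zhang (KPZ) class [2] has $\alpha=1/2$ and $\beta=1/3$.

Extended particles can behave differently. Mandal and Jana [3] simulated horizontal dimers that slide to stable positions and leave closed voids. They proposed

$$
W\sim L^\alpha\left[f_1(t/L^{z_1})+f_2(t/L^{z_2})\right],\qquad z_i=\alpha/\beta_i .\tag{2}
$$

Here $W\sim t^{\beta_1}$ up to a time $t_{\times1}\sim L^\chi$, and then $W\sim t^{\beta_2}$ until saturation at $t_{\times2}\sim L^{z_2}$. Their fits gave $\beta_1\approx0.22$, $\beta_2\approx1.22$ and $\alpha\approx0.79$. Other anomalies for extended particles have been reported in [4–6]. We know of no proof of an additive law with three regimes in a homogeneous deposition model.

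Two known mechanisms underlie our approach. The first is that an imposed slow column produces a facet [7,8]. Seppäläinen [9] derived the facet by last passage percolation, and we adapt his variational approach. Basu, Sidoravicius and Sly [10] proved that any slowdown suffices. For an anchored interface, Grynberg [11] obtained $W^2\sim t^3/L$ heuristically and numerically; related simulations appear in [12].

The second mechanism is that slow domain walls produce mounds. This was seen in simulations of two-species growth [13,14], where Drossel and Kardar argued for $\alpha=1$ and $z=2$ in a brick wall model. Hinrichsen and Ódor [15] observed that solitary vacancies pin a surface of adsorbing and evaporating dimers.

We study a brick wall of identical dimers in which the slow defects are voids made by the particles themselves. Theorems 1, 3 and 4 establish its scaling. This model has no sliding, so these theorems do not determine the exponents of the model in [3]. Theorem 2 does apply to that model, and excludes (2) with the reported exponents.

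Section II defines the model. Section III proves the additive law and the restriction on (2). Section IV treats the flat substrate, Sec. V treats the saturated state, and Sec. VI concludes.

## II. The model and its passage times

### A. Growth rules

Layers are numbered $n=0,1,2,\dots$, and a dimer covers two adjacent sites of a layer. An empty site whose two neighbours in that layer are covered is a *void*. A site of a layer is *finished* if it is covered or is a void. An empty pair $(x,x+1)$ in layer $n+1$ receives

- a *regular* dimer, at rate $1$, if the two sites below belong to different dimers;
- a *weak* dimer, at rate $q$, if one site below is covered and the other is a void;
- a *filler* dimer, at rate $1$, if the two sites below belong to the same dimer and $x-1,x+2$ are covered in layer $n+1$.

The height $h_x$ is the highest layer covering $x$, or $-1$ if there is none. Throughout, $0<q<1/4$ is fixed and $L$ is large. Constants may depend on $q$.

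In the *packed start*, layer $0$ initially holds $\lfloor L/2\rfloor$ dimers. In the *flat start*, it is initially empty and each of its empty pairs is filled at rate $1$.

### B. Lines and chains

Consecutive dimers of a completed layer either touch or enclose a void. Each such junction receives exactly one dimer in the next layer, and different junctions never compete for a site.

Above a void, the two possible positions become available together. The side is therefore a fair coin, independent of the waiting time, which has rate $2q$. The unused neighbouring site is the new void. If two unused sites are adjacent, a filler covers them, and fillers arise in no other way.

Thus, as functions of the layer number, voids follow independent simple random walks that annihilate on reaching distance one. We call their trajectories *lines*. We assign each void of layer $0$ a whole walk, which it follows until annihilation.

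Attach an independent unit exponential $e$ to every adjacent pair in every layer. Once available, a dimer waits a time $e$, or $e/(2q)$ if it is weak. Above layer $0$, each dimer has two prerequisites. These are the dimers flanking its junction or, for a filler, its two weak neighbours. A *chain* is a sequence of dimers, each a prerequisite of the next. Its *weight* is the sum of their waiting times. The deposition time of a dimer is the largest weight of a chain ending there. The weak dimers along a line form a chain.

The rules also give a cone property: if $x$ is finished in layer $n+1$, then $x-1,x,x+1$ are finished in layer $n$. The highest finished layer is therefore a $1$-Lipschitz function of $x$, and it differs from $h_x$ by at most $1$.

### C. The packed start

Let $M=2\lfloor L/2\rfloor$. Every layer has $M/2$ dimers, and there are no fillers. Label the dimers $(j,n)$, with $j\in\mathbb Z_M$ and $j+n$ even, so that the prerequisites of $(j,n)$ are $(j\pm1,n-1)$.

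For even $L$, all dimers above layer $0$ are regular. For odd $L$, the weak ones are $(S_n,n)$, $n\ge1$, where $S$ is a simple random walk independent of the exponentials. Let $T(j,n)$ be the deposition time, and put

$$
H_j(t)=\max\{n:T(j,n)\le t\},
$$

with $H_j=-1$ if the set is empty. For even $L$, this is the single-step model.

In the periodic lift for odd $L$, induction on $n$ puts the centre of $(j,n)$ at $j+\lceil(j-S_{n+1})/M\rceil+\text{const}$. The exposed layers span at most $M/2+O(1)$ values. Hence the ceiling varies by $O(1)$ over one period of the surface. Viewed as step functions on the unit circle, $h$ and a rotation of $H$ thus differ by $O(1)$. For both parities of $L$,

$$
|w(h)-w(H)|\le C,\qquad |\bar h-\bar H|\le C.\tag{3}
$$

### D. Results used

We need two known facts about the infinite lattice of points $(j,n)$ with independent unit exponential weights.

**(R)** The largest weight of a chain with displacement $(x,n)$ is $g(x,n)+o(\lambda)$, where $g(x,n)=n+\sqrt{n^2-x^2}$. This holds uniformly for endpoints in a box of side $O(\lambda)$ [16]. Here and in Sec. III, a random error is $o(\lambda)$ if its ratio to $\lambda$ tends to zero in probability.

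**(F)** Let $T_n$ be the largest weight of a chain of $n$ points with one end free. Then $(T_n-2n)/(2n)^{1/3}$ converges in law to a GOE Tracy–Widom variable $\xi$, and

$$
\mathbb P(|T_n-2n|\ge yn^{1/3})\le Ce^{-y/C},\qquad 0\le y\le n^{2/3}.
$$

For odd $n$, $2T_n$ has the law of the largest eigenvalue of $X^{\mathsf T}X$, where $X$ is an $(n+1)\times n$ standard real Gaussian matrix [17]. The limit is then given by [18] and the tails by [19]. Even $n$ follows by monotonicity.

Now put one weak line on the infinite lattice. Let $D(k,l)$ be the largest weight from $(S_k,k)$ to $(S_l,l)$, omitting the first point. This array is superadditive. Seen from $S$, the layers are independent and identically distributed, so Kingman's theorem gives a constant

$$
\kappa=\lim_{u\to\infty}\frac{D(k,k+u)}{u},\qquad 2<\frac1{2q}\le\kappa\le\frac1q .\tag{4}
$$

The lower bound comes from following the line, and the upper bound from (R). Since $D(k,l)$ increases with the interval $[k,l]$, approximation on a grid gives

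$$
D(k,l)=\kappa(l-k)+o(\lambda)\quad\text{uniformly for }1\le k\le l=O(\lambda).\tag{5}
$$

## III. Three scaling regimes of the width

Define

$$
\sigma=\sqrt{1-2/\kappa},\qquad A=\tfrac14\operatorname{Var}\xi,\qquad F_1(u)=A\min(u,1)^{2/3},
$$

$$
F_2(u)=\frac{\sigma^2}{48}\,r^3(4-3r),\qquad r=\min(\sigma u,1).
$$

**Theorem 1.** *For the packed start with odd $L$, as $\min(t,L)\to\infty$,*

$$
W(L,t)^2=(1+o(1))\left[L\,F_1(t/L^{3/2})+L^2F_2(t/L)\right].\tag{6}
$$

*For even $L$, $W^2=(1+o(1))At^{2/3}$ as $t\to\infty$ with $t/L\to0$.*

With $t_{\times1}=(12AL/\sigma^5)^{3/7}$ and $t_{\times2}=L/\sigma$, Eq. (6) gives

$$
W^2\simeq
\begin{cases}
At^{2/3}, & 1\ll t\ll t_{\times1},\\
\sigma^5t^3/(12L), & t_{\times1}\ll t\ll t_{\times2},\\
\sigma^2L^2/48, & t\ge t_{\times2}.
\end{cases}\tag{7}
$$

Thus $\beta_1=1/3$, $\beta_2=3/2$, $\chi=3/7$ and $\alpha=z_2=1$. The cutoff in $F_1$ is only a convention, since that term is negligible once $t\gg t_{\times1}$.

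### A. Passage times on the ring

Let $L$ be odd, and let $d(j)$ be the distance from $j$ to $S_1$ in $\mathbb Z_M$. Put $s=\kappa\sigma$. Since $1+s^2=(\kappa-1)^2$, the Cauchy–Schwarz inequality gives

$$
g(x,n)\le\min\{2n,\ \kappa n-s|x|\}.\tag{8}
$$

The second bound is attained when $n=(\kappa-1)|x|/s$.

**Lemma 1.** *Let $\lambda\to\infty$ with $\lambda\le M$, and fix $K$. Let $G$ be the largest weight of a chain from $(y,m)$ to $(x,n)$, omitting its first point, and put*

$$
\Psi=\kappa(n-m)-s\,d(x)-s\,d(y).
$$

*Uniformly over pairs joined by a chain, with $0\le m\le n\le K\lambda$ and $d(x),d(y)\le K\lambda$:*

1. *$G\le\max\{2(n-m),\Psi\}+o(\lambda)$;*
2. *$G\ge2(n-m)-o(\lambda)$ if $x$ and $y$ are equal or adjacent;*
3. *$G\ge\Psi-o(\lambda)$ if $\Psi\ge2(n-m)$.*

*Proof.* In these layers, $S_n-S_1=o(\lambda)$. Cut them into boundedly many blocks of at most $\lambda/8$ layers. Within a block a chain cannot detect the periodicity, so (R) and (5) apply. Since $g$ is superadditive, a stretch with no interior weak dimer weighs at most $g$ of its displacement, plus $o(\lambda)$.

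Next consider a stretch between two weak dimers. In each block, apply (5) between its first and last weak dimers. Boundedly many pieces remain, and on them we use $g\le2n\le\kappa n$. The stretch therefore weighs at most $\kappa$ per layer, plus $o(\lambda)$.

A chain without weak dimers weighs at most $2(n-m)+o(\lambda)$. Split any other chain at its first and last weak dimers. Applying (8) to the two end pieces bounds its weight by $\Psi+o(\lambda)$. This proves 1.

Every waiting time is at least its exponential $e$. Concatenating (R) along a straight segment thus gives the lower bound $g-o(\lambda)$, which proves 2.

For 3, fix $\delta>0$. If $n-m<\delta\lambda$, then $G\ge0\ge\Psi-\kappa\delta\lambda$. Otherwise, note that the hypothesis is equivalent to $n-m\ge\kappa[d(x)+d(y)]/s$. This leaves room to reach the line in $(\kappa-1)d(y)/s+\delta\lambda/(2\kappa)$ layers, and to leave it for $x$ in the corresponding way. Use (5) in between. By the equality case of (8), the weight is at least $\Psi-\delta\lambda-o(\lambda)$. Let $\delta\to0$. ∎

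**Lemma 2.** *(a) For the packed start, uniformly for $t,d(j)=O(\lambda)$,*

$$
H_j(t)=\frac t2-\sigma\left(\frac{\sigma t}{2}-d(j)\right)_++o(\lambda).\tag{9}
$$

*(b) Start from any state with one line, and measure $d$ from its lowest missing weak dimer. There is a constant $C_0$ such that, for every sufficiently large fixed $K$,*

$$
H_j(KM)=\bar H(0)+KM/\kappa+\sigma d(j)+a+o(M).\tag{10}
$$

*The random number $a$ does not depend on $j$, and $|a|\le C_0M$ with probability tending to one. The estimates are uniform in the initial state.*

*Proof.* Maximizing Lemma 1 over starting points in layer $0$ gives

$$
T(j,n)=\max\{2n,\ \kappa n-s\,d(j)\}+o(\lambda).
$$

Inverting in $n$ and using $1/2-1/\kappa=\sigma^2/2$ gives (9).

For (b), shift the labels so that the lowest missing weak dimer is in layer $1$. Then $|H_j(0)|\le M$. The remaining coins and waiting times may be sampled afresh. By (R), applied in blocks, $0\le T(y,M)\le3M/q$ for all $y$ with probability tending to one.

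If $n-M\ge\kappa M/s$, then $\Psi\ge2(n-M)$ for all endpoints in layers $M$ and $n$. For such $n=O(M)$, Lemma 1 yields

$$
T(j,n)=\kappa n-s\,d(j)+\max_y\,[T(y,M)-\kappa M-s\,d(y)]+o(M).
$$

The maximum is $O(M)$ and depends on neither $j$ nor $n$. Inversion at time $KM$ gives (10). ∎

### B. Proof of Theorem 1

By (3), it suffices to treat $H$. By passing to subsequences, we may assume that $t/M$ converges in $[0,\infty]$.

Suppose first that $t/M\to u\in(0,\infty)$. By (9), the profile has a triangular groove. It occupies a fraction $r=\min(\sigma u,1)$ of the ring and has depth $\sigma rM/2$. The variance of this shape is

$$
(\sigma rM/2)^2\,(r/3-r^2/4)=M^2F_2(u).
$$

Since $w(H)\le M$, convergence in probability gives convergence of the mean.

If $t/M\to\infty$, apply (10) from time $t-KM$. The variance of $\sigma d(j)$ is $(\sigma^2/48+o(1))M^2$, and the same bound finishes this case.

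Finally, suppose that $t/M\to0$. Put $n_*=\lceil2t\rceil$. The event $H_j\ge n$ forces a fixed sum of $n$ unit exponentials to be at most $t$. Replacing $H_j$ by $\min(H_j,n_*)$ therefore changes $(\mathbb Ew^2)^{1/2}$ by $o(1)$. We make this replacement.

Call $j$ *far* if $d(j)>3n_*$, and *near* otherwise. A far height has the law of the corresponding truncated height in the infinite single-step model. Far heights more than $3n_*$ apart are independent.

By (F), $(H_j-t/2)/t^{1/3}$ converges in law to $-\xi/2$ at far sites. The tails in (F) cover height deviations up to $t/8$, and truncation bounds all deviations by $O(t)$. Hence the first two moments converge too.

Let $\mu$ be the mean at a far even site, and put $Y_j=H_j-\mu$. At far sites,

$$
|\mathbb EY_j|\le1,\qquad \mathbb EY_j^2=(A+o(1))t^{2/3}.
$$

At the $O(t)$ near sites, $|Y_j|\le Ct$. Equation (9) with $\lambda=t$ gives

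$$
\mathbb E\sum_{\rm near}Y_j^2=2\sigma^2\int_0^{\sigma t/2}x^2\,dx+o(t^3)=\frac{\sigma^5t^3}{12}+o(t^3).
$$

Independence at distance $3n_*$ gives

$$
\mathbb E\bar Y^2\le C\left(1+\frac{t^{5/3}}M+\frac{t^4}{M^2}\right)=o\left(t^{2/3}+\frac{t^3}M\right).
$$

Substitution in $w^2=M^{-1}\sum Y_j^2-\bar Y^2$ proves (6). For even $L$, every site can be treated as far. ∎

### C. Why the prefactors must differ

The middle regime of (7) has an amplitude that decreases with $L$. In (2), by contrast, it is $L^\alpha(t/L^{z_2})^{\beta_2}=t^{\beta_2}$. The following elementary bound shows that this cannot hold with $\beta_2>1$.

**Theorem 2.** *Consider any growth process starting from $h=0$. Each attempt chooses a uniform site $X$, and $L$ attempts make one time unit. Suppose that an attempt raises at most $k$ columns, none of them above $k+\max_{|y-X|\le k}h_y$. These columns may lie anywhere and may depend on the whole history. Then, for all $L$ and $t$,*

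$$
W(L,t)\le k(bt+2),\qquad b=\mathrm e\,k(2k+1).
$$

*Proof.* Put $Z=\sum_x\exp(h_x/k)$. An attempt increases $Z$ by at most $\mathrm e\,k\sum_{|y-X|\le k}\exp(h_y/k)$, whose conditional mean is at most $bZ/L$. Hence $\mathbb EZ(t)\le L\exp(bt)$.

For an independent uniform site $U$, Markov's inequality gives $\mathbb P(h_U>k(bt+y))\le\exp(-y)$. Therefore $W\le(\mathbb Eh_U^2)^{1/2}\le k(bt+\sqrt2)$. ∎

The dimers of [3] slide only downward, so they satisfy the hypothesis with $k=2$, however far they travel. Noise reduction merely discards attempts and rescales time by a constant. Thus (2) requires $\beta_2\le1$. The value $1.22$ may describe the simulated sizes, but it cannot be an asymptotic exponent of (2).

## IV. Kinetic roughening from a flat substrate

A flat start produces a positive density of lines. Their annihilation changes the growth exponent.

**Theorem 3.** *For the flat start and every $\delta>0$,*

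$$
W(L,t)=t^{1/2+o(1)}\qquad(t\to\infty),
$$

*uniformly over $L\ge t^{1/2+\delta}$ of either parity.*

Put $\ell=t^\varepsilon$, with $\varepsilon$ sufficiently small. Constants in powers $\ell^C$ do not depend on $\varepsilon$, so $\ell^C\sqrt t\ll L$. We work in the periodic lift, in layers up to $t$ and within distance $O(t)$ of the origin.

An event is *overwhelming* if its failure probability is smaller than every inverse power of $t$. All the estimates below are uniform, so we may intersect polynomially many such events. Fix $\theta>0$ such that $c=1/(2q)-2-2\theta>0$.

### A. Estimates on lines and weights

**Lemma 3.** *The following hold overwhelmingly.*

1. *All waiting times are at most $\ell$. Any $m$ consecutive regular dimers of a chain weigh at most $(2+\theta)m+\ell^2$. Any $m$ consecutive weak dimers of a line weigh at least $(1/(2q)-\theta)m-\ell^2$.*
2. *Each walk moves at most $\ell\sqrt u$ in $u$ layers. For $1\le d<L$, the layers in which two given lines are both alive and within distance $d$ are covered by $\ell$ intervals of length $Cd^2$.*
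3. *In layer $k\ge1$, an interval of length $r$ contains at most $C(r/\sqrt k+\ell)$ voids.*
4. *In layer $\lfloor t\rfloor$, every interval of length $\ell^3\sqrt t$ contains a void.*

*Proof.* For 1, cut into pieces of $\lfloor\ell\rfloor$ layers. Apply (F) to regular pieces and Chernoff's bound to weak pieces.

The first part of 2 is Hoeffding's inequality. For the second, walks within distance $d$ come within distance $1$ in $C_1d^2$ steps with probability at least $1/2$. They cannot both be alive afterwards. By the strong Markov property, they survive $\ell$ such trials with probability at most $2^{-\lfloor\ell\rfloor}$.

For 3, put $R_i=(5/4)^i$ and $k_i=\sum_{j<i}\lceil C_1R_j^2\rceil$, so that $k_i\asymp R_i^2$ for $i\ge1$. We show by induction that, in layer $k_i$, every interval of length $r\ge\ell R_i$ contains at most $11r/R_i$ voids. The case $i=0$ is trivial.

By subdivision, it suffices in the next step to take $\ell R_{i+1}\le r\le2\ell R_{i+1}$. Overwhelmingly, walks move at most $\sqrt\ell R_i$ between layers $k_i$ and $k_{i+1}$. The voids ending in our interval thus come from an interval of length $r'=(1+o(1))r$, containing $v\le11r'/R_i$ voids.

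Pair these voids consecutively. At least $(v-1)/2-r'/R_i$ pairs have separation at most $R_i$. Their walks come within distance $1$ independently, each pair with probability at least $1/2$, and each such pair loses a member. Overwhelmingly, the number of survivors is therefore at most

$$
\frac{3v}4+\frac{r'}{2R_i}+o(\ell)\le\left(\frac{175}{16}+o(1)\right)\frac r{R_{i+1}}<\frac{11r}{R_{i+1}}.
$$

This completes the induction. Enlarging the interval handles intermediate layers and shorter intervals.

For 4, set $\eta_k(x)=(-1)^{y+k}$ if $x$ is covered in layer $k$ by the dimer $(y,y+1)$, and $\eta_k(x)=0$ at voids. This function is constant between voids and changes sign across them. Let $\varphi$ be the tent function of height $1$ on an interval of length $m=\ell^3\sqrt t$, and put $X_k=\sum_x\varphi(x)\eta_k(x)$. If the interval has no void, then $|X_k|\ge m/3$.

Take $k_0=\lceil\ell\rceil$. A site is equally likely to be the left or the right end of a dimer, so $\mathbb E\eta_{k_0}(x)=0$. Overwhelmingly, $\eta_{k_0}(x)$ is determined by the clocks and walks originating within distance $C\ell$. Indeed, each layer extends the dependence by a bounded distance, and dependence over $j$ pairs in layer $0$ requires $j$ clocks in monotone order, which has probability at most $2/j!$. Hoeffding's inequality, applied on residue classes, gives $X_{k_0}=o(m)$.

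Afterwards, a step of a void at $p$ changes $X$ by $\pm2\varphi(p)+O(1/m)$, with a fair sign. By 3, there are $O(m\sqrt t)$ relevant steps. Their errors total $O(\sqrt t)$, and Azuma's inequality bounds their signed sum by $\ell(m\sqrt t)^{1/2}=o(m)$. Each annihilation contributes a further $O(1)$. By 2 and 3, there are $O(m/\sqrt{k_0})$ of these. Hence $X_{\lfloor t\rfloor}=o(m)$, which proves 4. ∎

For each walk $\Gamma$, consider the pattern having $\Gamma$ as its only line, with the same exponentials. Let $D^*_\Gamma(k,l)$ be its passage time between the weak dimers in layers $k$ and $l$, with weights capped at $\ell$ and excursions from the line limited to $\ell^3$ layers. The ring's periodicity does not affect its law.

**Lemma 4.** *Overwhelmingly, $|D^*_\Gamma(k,k+u)-\kappa u|\le\ell^C\sqrt u$ for all the walks and layers considered.*

*Proof.* By Lemma 3(1), an excursion longer than $\ell^3$ weighs less than the piece of line it bypasses. Hence $D=D^*$ overwhelmingly on the infinite lattice, and their means differ by $o(1)$.

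In coordinates centred on the void, the layers are independent. Changing the coin and weights of one layer changes $D^*$ by $O(\ell^4)$, since the affected excursions can be replaced by the line. The bounded differences inequality gives $|D^*-\mathbb ED^*|\le\ell^5\sqrt u$ overwhelmingly.

Let $a(u)=\mathbb ED(k,k+u)$. The same replacement at the middle layer, with $t=2u$, gives $a(2u)\le2a(u)+Cu^{4\varepsilon}$. Iteration and superadditivity yield $\kappa u-Cu^{4\varepsilon}\le a(u)\le\kappa u$. ∎

### B. The time needed to reach a layer

**Lemma 5.** *Let $\tau(x,n)$ be the time at which $x$ is finished in layer $n$. Overwhelmingly,*

$$
|\tau(x,n)-\kappa n|\le\ell^C\sqrt t\qquad(0\le n\le t).\tag{11}
$$

*Proof of the lower bound.* By Lemma 3(2,4), some line $\Gamma$ survives to layer $\lfloor t\rfloor$ and stays within $C\ell^3\sqrt t$ of $x$. Call a layer crowded if another line is within $3\ell^3$ of $\Gamma$. Only lines starting within $C\ell\sqrt t$ of $\Gamma$ can come this close. Each crowds at most $C\ell^7$ layers.

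Take a chain optimal for $D^*_\Gamma$. Replace each excursion that meets a crowded layer by the line itself. The result is a chain of the true pattern, and the loss of weight is at most $\ell^C\sqrt t$. By Lemma 4, the weak dimer of $\Gamma$ in layer $n'$ arrives no earlier than $\kappa n'-\ell^C\sqrt t$. The cone property, with $n'=n-O(\ell^3\sqrt t)$, gives the lower bound. If $n'\le0$, the bound is trivial.

*Proof of the upper bound.* We must show that switching between lines gains little. Take an optimal chain and restrict it to a dyadic range of layers $[k,2k)$, stopping at its endpoint.

Group its successive weak dimers on the same lifted line, with the dimers between them, into a *visit*. Let visit $i$ span $u_i\ge1$ layers. It is followed by at most one filler and then by $m_i\ge0$ regular dimers. Let $m_0$ count the regular dimers before the first visit, and put $\Lambda=\sum_{i\ge0}m_i$.

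A visit is a chain in the pattern of its line alone. By optimality, its excursions have length at most $\ell^3$. Define the *excess* of a stretch as its weight minus $\kappa$ times its number of layers. By Lemmas 3(1) and 4, a visit and the stretch following it have excess at most

$$
B\sqrt{u_i}-cm_i,\qquad B=\ell^C\ge\ell .
$$

Call a visit *cheap* if $cm_i\le2B\sqrt{u_i}$, or if it is the last in the range. Any other visit has excess at most $-cm_i/2$. If there are $j$ cheap visits, the Cauchy–Schwarz inequality bounds the total excess by

$$
B\sqrt{jk}-c\Lambda/2+\ell^2.\tag{12}
$$

We now bound $j$. The weak dimers of the chain lie in an interval of length $C(\Lambda+\ell\sqrt{jk})$, because the displacement during a visit that is not cheap is $O(m_i)$. By Lemma 3(2,3), the number $J$ of lines visited satisfies

$$
J\le C\left(\Lambda/\sqrt k+\ell\sqrt j+\ell\right).\tag{13}
$$

A cheap visit with $U\le u_i<2U$, other than the last, ends when its line is within $CB\sqrt U$ of the next line visited. In this range of layers, each line comes that close to at most $\ell^C$ others, again by Lemma 3(2,3).

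The ends of such visits are at least $U$ layers apart. By Lemma 3(2), one pair of lines accounts for at most $C\ell B^2$ of them. Summing over dyadic $U$ gives $j\le1+\ell^CJ$. Together with (13), this implies

$$
j\le\ell^C(1+y),\qquad y=\Lambda/\sqrt k .
$$

Consequently, (12) is at most

$$
\sqrt k\,\sup_{y\ge0}\left[\ell^C\sqrt{1+y}-cy/2\right]\le\ell^{C'}\sqrt k .
$$

Summing over the dyadic ranges proves the upper bound. ∎

### C. Proof of Theorem 3

Let $Q=\ell^C\sqrt t$ be the bound in (11). Overwhelmingly, $|h_0(t)-t/\kappa|\le Q+2$. A height increases at rate at most $2$, by steps of at most $2$, so the exceptional event contributes negligibly to its second moment. By translation invariance,

$$
W^2\le\mathbb E(h_0-t/\kappa)^2\le\ell^Ct .
$$

For the lower bound, take a space–layer box of half-side $KQ$ centred at $(0,t/\kappa)$, with $K$ a large constant. We first exclude annihilations in it. By Lemma 3(2,3), only $\ell^C$ lines at layer $\lfloor t/(2\kappa)\rfloor$ are close enough to enter the box. To annihilate there, two must be within $C\ell\sqrt Q$ at its bottom. The local limit bound for a random walk makes the probability of this at most $\ell^Ct^{-1/4}$ per pair. Thus, with probability tending to one, no annihilation occurs in the box.

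Within the box, lines move at most $C\ell\sqrt Q$. By Lemma 3(3), some site $x$ with $|x|\le\sqrt t$ stays at least $\rho=\sqrt t/\ell^2$ away from all of them.

Let $n$ be the lowest layer unfinished at $x$ at time $t$. An optimal chain to the dimer that will cover $x$ in this layer ends with a maximal run of $m\ge\rho/2$ regular dimers. By (11) and Lemma 3(1), $cm\le2Q+\ell^2$. For large $K$, the run therefore lies well inside the box and is preceded by a weak dimer.

That weak dimer, in layer $n-m$, arrives after time $t-(2+\theta)m-\ell^2$. Its line survives to layer $n$ and needs at least $(1/(2q)-\theta)m'-\ell^2$ time to advance $m'$ layers. Since $1/(2q)-\theta>2+\theta$, at time $t$ it has not reached layer $n-c'm$, for a constant $c'>0$.

Two heights within distance $KQ$ of the origin thus differ by at least a constant times $\rho$. The Lipschitz property gives

$$
\sum_{|y|\le2KQ}(h_y-\bar h)^2\ge\rho^3/C
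$$

with probability tending to one. Translation invariance now yields $W^2\ge\rho^3/(CQ)\ge t\,\ell^{-C}$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## V. Finite size effect on roughness, velocity and porosity

Let $W_{\rm sat}(L)=\lim_{t\to\infty}W(L,t)$ and $V(L)=\lim_{t\to\infty}\mathbb E\bar h(t)/t$. Let $P(L)$ be the limiting fraction of voids in the deposit.

**Theorem 4.** *For either start these limits exist, and as $L\to\infty$ they satisfy:*

| | $W_{\rm sat}$ | $V$ | $P$ |
|---|---|---|---|
| even $L$ | $\sqrt{L/12}+O(1)$ | $L/(2L-2)$ | $0$ |
| odd $L$ | $(1+o(1))\,\sigma L/\sqrt{48}$ | $(1-\sigma^2)/2+o(1)$ | $1/L$ |

*Proof.* By the cone property, the exposed layers, up to vertical shift, form a finite Markov chain in continuous time. Hence the limits exist.

If a layer has at least two voids, an annihilation occurs within $L$ further layers with probability at least $4^{-L}$. Almost surely, some layer with only $L\bmod2$ voids is therefore completed in finite time. This gives $P$, and the description of Sec. II C applies from then on.

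For even $L$, every configuration of increments of $H$ has equally many peaks and valleys. The uniform law on balanced sequences of $\pm1$ is therefore stationary, and the chain is irreducible. Under this law,

$$
\mathbb E(H_j-H_0)^2=\frac{j(L-j)}{L-1},\qquad 
\mathbb Ew(H)^2=\frac1{2L}\sum_{j=0}^{L-1}\frac{j(L-j)}{L-1}=\frac{L+1}{12}.
$$

A site is a valley with probability $L/(4L-4)$, and a deposition raises it by $2$. Equation (3) now gives the first row.

For odd $L$, apply (10) in a stationary state. It gives the width as in Theorem 1. The increment of each $H_j$ over time $KM$ is bounded by twice a Poisson variable of mean $KM$, so we may also take expectations in (10). This gives $V=1/\kappa+O(1/K)+o(1)$. Let $L\to\infty$ and then $K\to\infty$. ∎

Thus neither the roughness exponent nor the saturated velocity has a limit independent of parity. The shift $V-1/2$ has order $L^{-1}$ on even rings and order $1$ on odd rings. Both agree with the Krug–Meakin exponent $\nu=2-2\alpha$ [20].

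Family–Vicsek scaling fails even if only even rings are used. From a flat substrate, Theorem 3 gives $\sup_tW(L,t)=L^{1-o(1)}$, whereas the width eventually falls to order $L^{1/2}$.

## VI. Conclusion

A local, homogeneous and reflection symmetric rule for identical dimers produces three scaling regimes, a size dependent first crossover, and an intermediate growth exponent above one. The resulting law adds two contributions to $W^2$, with roughness exponents $1/2$ and $1$. The common prefactor in (2) is incompatible with such rapid roughening.

From a flat substrate, the same rule has growth exponent $1/2$, as the domain wall picture of [14] suggests. Its saturated roughness is decided by whether one last void is left without a partner.

Three questions remain open here: the range $q\ge1/4$, the exact scaling function for the flat start, and the true exponents of the sliding model of [3].
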